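\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A short computer-free proof of Whybrow's theorem on Majorana algebras
generated by a $2A$ algebra and one further axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whybrow proved that a Majorana algebra generated by three axes, two of which
generate a $2A$ algebra, is a Majorana representation of one of at most $27$
subgroups of the Monster. Her proof rests on Decelle's classification of
triangle-point groups, on computer calculations and on a table of Norton. We give
a direct proof that uses none of these. A single eigenvector yields linear
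relations between inner products of axes. These force enough relations in the
group to identify it by hand as one of $26$ subgroups of $S_{12}$.
\end{abstract}

\section{Introduction}

As in \cite{Wh}, we assume the Majorana axioms (M1)--(M8) throughout. We write
$D_n$ for the dihedral group of order $n$.

\begin{thm}\label{main}
Let $V$ be a Majorana algebra generated by three Majorana axes, two of which
generate a dihedral algebra of type $2A$. Then $V$ is a Majorana representation of
one of the following $26$ groups:
\begin{gather*}
2^2,\quad 2^3,\quad D_8,\quad 2\times D_8,\quad D_{12},\quad 2\times D_{12},\\
S_4,\quad 2\times S_4,\quad A_5,\quad S_3\times S_3,\quad 3^2{:}D_{12},\\
2^2\wr 2,\quad (D_8\circ D_8){:}2,\quad S_3\wr2,\quad 2\times(S_3\wr 2),\\
2^4{:}D_{10},\quad S_5,\quad 2\times S_5,\quad 2^2\times S_4,\quad
2^4{:}D_{12},\quad 2\times(2^4{:}D_{12}),\\
L_2(11),\quad 2^4{:}(S_3\times S_3),\quad 2\times S_6,\quad 2^4{:}A_5,\quad
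2^5{:}S_5 .
\end{gather*}
Each of them embeds in $S_{12}$, and hence in the Monster.
\end{thm}

Each name stands for a single isomorphism type, specified in the proof.

\paragraph{Previous work.}
Norton \cite{No} listed, without proof, the subgroups of the Monster generated by
$2A$-involutions $a,b,c$ with $ab\in 2A$. Ivanov \cite[\S9.2]{Iv} posed the
corresponding problem for Majorana algebras, and Whybrow
\cite[Theorem 4.1]{Wh} proved that $V$ represents one of $27$ subgroups of the
Monster. (The groups that survive in her tables are, up to naming, the $26$
above.) Her proof has four steps.
\begin{enumerate}
\item By a theorem in Decelle's thesis \cite{De}, the group is a quotient of one
of eleven finitely presented groups, of orders up to $17496$.
\item The normal subgroups of these groups are enumerated in GAP.
\item The quotients are compared with Norton's table.
\item The ten quotients missing from that table are eliminated, in part by further
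computer calculation.
\end{enumerate}
I know of no other proof. Afanasev and Mamontov \cite{AM} later studied a wider
class of $6$-transposition groups. They also use GAP, and their theorem does not
cover the case $|ac|=|bc|=|abc|=6$.

\paragraph{What is new.}
The contribution is the proof, which dispenses with all four steps. We use the
algebra \emph{before} classifying groups. The relations of Lemma~\ref{key} involve
only the eight possible values of the inner product of two axes, and have very few
solutions. The ten exceptional groups need no separate treatment, and the three
largest groups in the list are recognised from the Coxeter presentation of $S_6$
and from the cycles and cuts of the complete graph $K_5$.

Apart from textbook facts on reflection groups, we quote three results:
\begin{itemize}
\item the Norton--Sakuma theorem \cite{IPSS}, recalled in Section~\ref{setting};
\item Coxeter's presentation \cite{Co} of $L_2(11)$ as the group $G^{5,5,5}$, that
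is,
\begin{equation}\label{cox}
\gen{a,b,c\mid a^2,b^2,c^2,(ab)^2,(ac)^5,(bc)^5,(abc)^5}\cong L_2(11);
\end{equation}
\item the inclusions $S_{12}<Fi_{23}<\mathbb M$, where $\mathbb M$ is the Monster
\cite{Atlas}.
\end{itemize}

Several ideas are borrowed. Extracting inner products from eigenvectors is
standard in Majorana theory \cite{IPSS}. Lemma~\ref{two} reproves Ivanov's
obstruction in $2^3$ \cite[Lemma 8.6.3]{Iv} and, in a different form, Whybrow's
obstruction in $2\times D_8$. The subgroups used in Section~\ref{small} are
familiar from the study of the groups $G^{m,n,p}$ and also appear in \cite{AM}.
The last case is a symmetric presentation in the sense of Curtis \cite{Cu}.

\section{Setting}\label{setting}

A Majorana algebra is a commutative real algebra with an inner product satisfying
$(uv,w)=(u,vw)$, generated by idempotents of length $1$ called axes; see
\cite{Iv,Wh} for the axioms (M1)--(M7). Multiplication by an axis $x$ is
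diagonalisable with eigenvalues among $1,0,\frac14,\frac1{32}$. The map $\tau(x)$
that negates the $\frac1{32}$-eigenspace and fixes the other eigenspaces is an
isometric automorphism. The product of two $\frac14$-eigenvectors lies in the sum
of the $1$- and $0$-eigenspaces.

A Majorana representation of a group $G$ on $V$ consists of an action of $G$ on
$V$, a conjugation-invariant generating set $T$ of involutions, and an equivariant
bijection $\psi$ from $T$ to a generating set of axes, such that each $t\in T$
acts as $\tau(\psi(t))$. The last axiom concerns this labelling of axes by
involutions:
\begin{itemize}
\item[(M8)] For $s,t\in T$, we have $st\in T$ if and only if $\psi(s)$ and
$\psi(t)$ generate an algebra of type $2A$, and then $\psi(st)$ is its third axis.
\end{itemize}
Thus the generators in Theorem~\ref{main} are $\psi(a),\psi(b),\psi(c)$ with
$a,b,c,ab\in T$. (Section~\ref{remarks} shows that this also covers the convention
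in which (M8) is imposed on the maps $\tau(x)$ themselves.) Replacing $G$ by
$\gen{a,b,c}$ and $T$ by $T\cap\gen{a,b,c}$, we may assume $G=\gen{a,b,c}$. We
must show that $G$ is \emph{listed}, that is, one of the $26$ groups. We do not
assume that $G$ is finite or acts faithfully. Embeddings in $S_{12}$ are indicated
when they are not evident from the name of the group.

\paragraph{The Norton--Sakuma theorem \cite{IPSS}.}
For $s,t\in T$ put $t_i=s(st)^i$, $x_i=\psi(t_i)$ and
$f(s,t)=256\,(\psi(s),\psi(t))$. The algebra generated by $x_0,x_1$ has one of
nine types $NX$, which we call the type of the pair $(s,t)$. There are exactly $N$
distinct axes $x_i$, so $|st|=N$. The inner products are
\[
\begin{array}{c|ccccccccc}
\text{type}&1A&2A&2B&3A&3C&4A&4B&5A&6A\\\hline
f&256&32&0&13&4&8&4&6&5
\end{array}
\]
In types $4A,4B,6A$ the pair $(t_0,t_2)$ has type $2B,2A,3A$ respectively, and in
type $6A$ the pair $(t_0,t_3)$ has type $2A$. The multiplication tables and (M8)
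give
\begin{align*}
2A:&& 8\,x_0x_1&=x_0+x_1-\psi(st),\\
2B:&& x_0x_1&=0,\\
3C:&& 64\,x_0x_1&=x_0+(x_1-x_{-1}),\\
4B:&& 64\,x_0x_1&=x_0+(x_1-x_{-1})+\psi((st)^2)-x_2,\\
5A:&& 64\,x_0(x_1+x_2)&=3x_0+(x_1-x_{-1})+(x_2-x_{-2}),\\
6A:&& 64\,x_0(3x_1+x_2)&=7x_0+3(x_1-x_{-1})+(x_2-x_{-2})+3\psi((st)^3)-3x_3.
\end{align*}

\paragraph{Configurations.}
A \emph{line} is a triple $\{a,b,d\}\subseteq T$ with $d=ab$, that is, the set of
involutions of a four-group. A \emph{configuration} $(a,b,d;c)$ is an ordered line
together with an element $c\in T$. It \emph{generates} the group $H=\gen{a,b,c}$,
and its \emph{signature} is $(|ac|,|bc|,|dc|)$. We reorder the line freely.

\section{The linear relations}

Fix a configuration $(a,b,d;c)$ and put $\delta(t)=f(b,t)-f(d,t)$ for $t\in T$.

\begin{lem}\label{key}
According to the type of $(a,c)$, we have
\[
\begin{array}{ll@{\qquad}ll}
2B,\ 3C:&\delta(c)=0, & 4A:&\delta(a^c)=0,\\[2pt]
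4B:&\delta(a^c)=-8\delta(c), & 5A:&\delta(a^c)=-\delta(c),\\[2pt]
6A:&3\delta(c)+\delta(a^c)=\frac38\,\delta((ac)^3).
\end{array}
\]
\end{lem}

\begin{proof}
Take $(s,t)=(a,c)$, so that $t_1=c$ and $t_2=a^c$. By the $2A$ formula,
$w=\psi(b)-\psi(d)$ is a $\frac14$-eigenvector of $x_0$. In particular $a$ fixes
$w$. So the linear form $\lambda(v)=256\,(w,v)$ satisfies
\[
\lambda(x_0v)=\tfrac14\lambda(v),\qquad \lambda(x_0)=0,\qquad
\lambda(x_{-i})=\lambda(x_i)=\delta(t_i).
\]
Apply $\lambda$ to the six product formulas. The first shows that
$\delta(au)=-\delta(u)$ whenever $(a,u)$ has type $2A$. Using this for $u=t_2$ in
type $4B$ and for $u=t_3$ in type $6A$, we obtain the stated relations. The
relation for $4A$ is the relation for $2B$ applied to $(a,a^c)$.
\end{proof}

To apply a relation \emph{at $b$} means to apply it to the configuration
$(b,a,d;c)$.

\begin{lem}\label{two}
Suppose that $a$ commutes with $c$. Then $H$ is listed, and up to order the
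signature is $(1,2,2)$, $(2,3,6)$ or $(2,n,n)$ with $n\in\{2,4,6\}$. If $(a,c)$
has type $2A$, then the types of $(b,c)$ and $(d,c)$ are, up to order,
\[
(1A,2A),\quad(2A,2B),\quad(3A,6A),\quad(4A,4A)\quad\text{or}\quad(4B,4B),
\]
and in the last case $d=b^c$.
\end{lem}

\begin{proof}
The involution $a$ is central in $H$, and $dc=a\cdot bc$. So if one of $|bc|,|dc|$
is odd then the other is twice as large, and otherwise they are equal. Taking
$n=|bc|$ even, we see that $H$ is $D_{2n}$ or $2\times D_{2n}$.

Let $(a,c)$ have type $2A$, and apply Lemma~\ref{key} at $b$. If $(b,c)$ has type
$2B$ or $3C$, then $f(d,c)=32$, so $(d,c)$ has type $2A$; by the list of
signatures this excludes $3C$. If $(b,c)$ has type $4B$, then so has $(d,c)$,
because $(dc)^2=(bc)^2\in T$. In that case
$f(d,b^c)=f(a,b^c)+8(32-4)=256$, so $d=b^c$. It remains to exclude $(2A,2A)$ and
$(6A,6A)$.

In the case $(2A,2A)$, all seven involutions of $H\cong 2^3$ lie in $T$, and
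\[
(\psi(b)-\psi(d))\,(\psi(c)-\psi(ac))=\tfrac14(\psi(dc)-\psi(bc)).
\]
All three differences are nonzero $\frac14$-eigenvectors of $\psi(a)$, which is
impossible. In the case $(6A,6A)$, put $y=(bc)^3\in T$. Then $ay=(dc)^3$,
$by=c^{bc}$ and $dy=(ac)^{bc}$ all lie in $T$, so $(a,b,d;y)$ is a configuration
of the kind just excluded.
\end{proof}

\paragraph{Notation when $|ac|=6$.}
Put $z=(ac)^3$ and $a'=cz=a^{ca}$. Then $\{z,c,a'\}$ is a line, $(a,z)$ has type
$2A$, and $(a,a')$ has type $3A$. For $t\in\{b,d\}$ the pairs $(t,a')$, $(t,a^c)$
and $(t^c,a)$ are conjugate. Lemma~\ref{two}, applied to $(a,b,d;z)$, gives
$\delta(z)\in\{0,\pm8,\pm32,\pm224\}$. Hence
\begin{equation}\label{six}
3\delta(c)+\delta(a')=\tfrac38\,\delta(z)\in\{0,\pm3,\pm12,\pm84\}.
\end{equation}
By the same lemma, $\delta(z)=8$ implies $|bz|=3$, and $\delta(z)=0$ implies that
$(b,z)$ and $(d,z)$ are both of type $4A$ or both of type $4B$.

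\section{Signatures with least entry $3$ or $4$}\label{small}

We shall use the following observation.
\begin{itemize}
\item[(Q)] Let $Q$ have trivial centre and a unique minimal normal subgroup
$\Delta$. Then a normal subgroup of $2^k\times Q$ either contains $\Delta$ or lies
in $2^k$.
\end{itemize}
Indeed, if it does not contain $\Delta$, then it meets $Q$ trivially and so
centralises $Q$. This applies to $Q=S_4$ and to $Q=S_3\wr2$. In particular, a
quotient of $2^k\times S_4$ with an element of order $4$ is $2^j\times S_4$ for
some $j\le k$.

\begin{lem}\label{three}
If one entry of the signature is $3$, then $H$ is listed and the other two entries
are, up to order, $(2,6)$, $(3,4)$, $(4,6)$, $(5,5)$ or $(6,6)$. For signature
$(3,4,6)$, the element $(dc)^3$ is central in $H$. For signature $(3,5,5)$, we
have $H\cong A_5$.
\end{lem}

\begin{proof}
By Lemma~\ref{two} we may take the signature to be $(3,n,p)$ with $3\le n\le p$.
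Then $H$ is a quotient of the Coxeter group $[3,n]$, in which $dc=abc$ is a
Coxeter element. For $n=3,4,5$ this group is $S_4$, $2\times S_4$, $2\times A_5$,
with Coxeter number $h=4,6,10$, and in the last two cases $(abc)^{h/2}$ generates
the centre. Since $p$ divides $h$, we get $p=4,6,5$ and
$H\cong S_4,\ 2\times S_4,\ A_5$ respectively.

Let $n=p=6$, and put $\epsilon=e^{\pi i/3}$ and $\Lambda=\Z[\epsilon]$. The group
$[3,6]=\Lambda{:}D_{12}$ acts on $\mathbb C$ by $a:x\mapsto1-\bar x$,
$b:x\mapsto\bar x$ and $c:x\mapsto\epsilon\bar x$. Here $(abc)^2$ is translation
by the unit $\epsilon-1$. So $H$ is a quotient of
$(\Lambda/3\Lambda){:}D_{12}=3^2{:}D_{12}\le S_9$. The unique minimal normal
subgroup of this group is $\sqrt{-3}\,\Lambda/3\Lambda$, with quotient
$S_3\times S_3$. As $H$ contains $D_{12}$, it is $3^2{:}D_{12}$, $S_3\times S_3$
or $D_{12}$.
\end{proof}

\begin{lem}\label{fourfour}
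If the signature is $(4,4,p)$ with $p\ge4$, then $H$ is listed.
\end{lem}

\begin{proof}
The dihedral groups $X=\gen{a,b^c}$ and $X^c=\gen{a^c,b}$ commute elementwise, and
$H=XX^c\gen c$. With $r=ab^c$ we have $(dc)^2=r\,(r^c)^{-1}$. If $p=5$, then $dc$,
and hence $c$, lies in $XX^c$. Then $X=X^c$ is abelian and $(dc)^4=1$, a
contradiction.

So $p=2q$ and $r^q=(r^c)^q$. This element is both inverted and centralised by $a$,
so $r^{2q}=1$. Hence $H$ is a quotient of $W_q=(D_{4q}\circ D_{4q}){:}2$, where
$\circ$ denotes the central product and $c$ swaps the factors. Now
$W_3=2\times(S_3\wr2)$, so if $p=6$ then $H$ is $S_3\wr2$ or $W_3$, by (Q).

Let $p=4$. The $2$-group $W_2$ has centre $\gen{r^2}$ of order $2$, and acts
faithfully on the eight cosets of $\gen{a,c}$. If $H\not\cong W_2$, then $H$ is a
quotient of $W_2/\gen{r^2}=2^2\wr2$. The central involutions of that group are
$(ac)^2,(bc)^2,(dc)^2$. All three survive in $H$, so $H\cong2^2\wr2$.
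\end{proof}

Now let the signature be $(4,n,p)$ with $5\le n\le p$. Put $\rho=bc$ and
$e_i=a^{\rho^i}$ for $i\in\Z/n$. Then $e_i^b=e_{-i}$ and $e_i^c=e_{1-i}$, so
$N=\gen{e_i: i\in\Z/n}$ is normal in $H=N\gen{b,c}$. The relations $(ac)^4=1$ and
$(\rho a)^p=1$ become
\begin{equation}\label{poly}
[e_i,e_{i+1}]=1,\qquad \rho^p=e_0e_1\cdots e_{p-1}.
\end{equation}
Permutations are composed from left to right.

\begin{lem}\label{four}
In this situation $H$ is listed. Moreover:
\begin{enumerate}
\item[(i)] For signature $(4,5,5)$, the $e_i$ commute and have product $1$.
\item[(ii)] For signature $(4,5,6)$, we have $H=\gen\zeta\times N$ with
$\zeta^2=1$, and $N$ can be identified with $\mathrm{Sym}(\Z/5)$ so that
\[
e_i=(i-1,\,i+1),\qquad \rho:x\mapsto x+1,\qquad b=\zeta(14)(23),\qquad
c=\zeta(01)(24).
\]
In particular $e_0e_3e_1e_4=\rho^2$. If $(a,c)$ has type $4A$, then $\zeta\ne1$.
\item[(iii)] For signature $(4,6,6)$, we have $|d\,b^c|\ne4$.
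\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{poly}, $e_0e_1e_2=e_4e_3$. Squaring gives $(e_0e_2)^2=1$, so all the
$e_i$ commute. Thus $N$ is a nonzero quotient of the irreducible
$\gen\rho$-module $\F_2^5/\gen{(1,\dots,1)}$, which is isomorphic to the
even-weight submodule of $\F_2^5$. Since $D_{10}$ has no nontrivial normal
$2$-subgroup, $H=2^4{:}D_{10}\le2\wr S_5$.

(ii) Here $\rho=e_0e_1e_2e_3e_4e_0\in N$. Since $e_0$ commutes with $e_1$, the
equation $e_1=e_0^\rho$ becomes $e_1=e_0^{e_2e_3e_4}$, that is,
$e_1^{e_4}=e_0^{e_2e_3}$. The right side is fixed by $b$, so
$e_1^{e_4}=e_4^{e_1}$. Hence $(e_ie_{i+2})^3=1$ for all $i$. So $e_3,e_0,e_2,e_4$
generate $N$ and satisfy the Coxeter relations of $S_5$. As $|\rho|=5$, we may
identify them with $(24),(41),(13),(30)$ in $N=\mathrm{Sym}(\Z/5)$, and then
$e_1=(02)$.

The action on the $e_i$ shows that $\rho$ is $x\mapsto x+1$, and that $b$ acts on
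$N$ as $(14)(23)$ does. Put $\zeta=b\,(14)(23)$. Then $\zeta$ is central,
$\zeta^2=1$, and $c=b\rho$ is as stated. If $\zeta=1$, then $b$ is conjugate to
$e_0e_1=(ac)^2$, so $(ac)^2\in T$ and $(a,c)$ has type $4B$.

(iii) Since $\delta(c)=0$, Lemma~\ref{key} gives $\delta(a^c)=0$. By
Lemma~\ref{two}, applied to $(a,b,d;a^c)$, we have $|ba^c|\in\{2,4,6\}$, and the
value $6$ requires $(a,c)$ to have type $4A$. But in that case \eqref{six} at $b$
reads
\[
3(8-5)+5-f(d,b^c)\in\{0,\pm3,\pm12,\pm84\},
\]
which no value of $f$ satisfies. So $|ab^c|=|ba^c|\in\{2,4\}$. Since $|bb^c|=3$,
Lemma~\ref{three} applied to $(a,b,d;b^c)$ gives $|db^c|\ne4$.

Next, $(ba^c)^2=e_{-1}e_1$, so $e_i$ commutes with $e_{i\pm2}$. It also commutes
with $e_{i+3}$, because $e_0\cdots e_5=1$. Hence $H$ is a quotient of
\[
\bigl(\F_2^6/\gen{(1,\dots,1)}\bigr){:}D_{12}=\gen{e_0e_2e_4}\times Q,\qquad
Q=(E_0\times E_1){:}D_{12},
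\]
where $E_j=\gen{e_je_{j+2},\,e_{j+2}e_{j+4}}\cong2^2$. Here
$\gen{b,\rho^2}\cong S_3$ acts faithfully on each $E_j$, and $\rho^3$ swaps $E_0$
and $E_1$. So $Q=2^4{:}D_{12}\le S_4\wr2$. As $E_0E_1$ is self-centralising in
$Q$, every nontrivial normal subgroup of $Q$ meets it, and therefore contains the
diagonal $\Delta=C_{E_0E_1}(\rho^3)$. Also $Q/\Delta\cong2\times S_4$. By (Q), $H$
is $2\times Q$, $Q$, or $2^j\times S_4$ with $j\le2$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

By Lemmas~\ref{two}--\ref{four} and \eqref{cox}, we may assume:
\begin{itemize}
\item[$(*)$] \emph{in every configuration that generates $G$, each entry of the
signature is $5$ or $6$, and some entry is $6$.}
\end{itemize}
Take a generating configuration with $|ac|=6$, and recall that $z=(ac)^3$ and
$a'=cz$. The pair $(b,z)$ does not have type $4B$. Otherwise $d=b^z$ by
Lemma~\ref{two}, so $(z,c,a';b)$ generates $G$, contrary to $(*)$. Thus
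$\delta(z)=0$ implies that $(b,z)$ and $(d,z)$ have type $4A$.

\begin{prop}\label{cases}
After reordering the line, one of the following holds.
\begin{itemize}
\item[(A)] The signature is $(6,6,6)$, $|ba'|=4$ and $|bz|=3$.
\item[(B)] The signature is $(6,5,6)$, $|ba'|=6$, $|da'|=4$ and $\delta(z)=0$.
\item[(C)] The signature is $(6,n,n)$ with $n\in\{5,6\}$, $|ba'|=|da'|=5$ and
$\delta(z)=0$.
\end{itemize}
\end{prop}

\begin{proof}
Recall that $f=6$ in type $5A$ and $f=5$ in type $6A$.

Suppose first that some entry is $5$, say $|bc|=5$. Then $(a,b,d;b^c)$ also
generates $G$. By $(*)$, the numbers $f(a,b^c)$ and $f(d,b^c)$ lie in $\{5,6\}$
and are not both $6$. Lemma~\ref{key} at $b$ gives
\[
5+f(a,b^c)=f(d,c)+f(d,b^c).
\]
If $|dc|=5$, this forces $f(a,b^c)=6$. So $|ba'|=5$, and by symmetry $|da'|=5$.
Then $\delta(z)=0$ by \eqref{six}, and (C) holds.

If $|dc|=6$, it forces $f(a,b^c)=5$, so $|ba'|=6$. Now \eqref{six} reads
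$8-f(d,a')=\frac38\delta(z)$, so $(f(d,a'),\delta(z))$ is $(8,0)$ or $(5,8)$. The
first is case (B). In the second, $(z,c,a';b)$ has signature $(3,5,6)$, contrary
to Lemma~\ref{three}.

Now let the signature be $(6,6,6)$, so that $\delta(a')=\frac38\delta(z)$. No two
values of $f$ differ by $12$ or $84$, and only $8$ and $5$ differ by $3$. So if
$\delta(z)\ne0$, then after possibly swapping $b$ and $d$ we have $f(b,a')=8$ and
$\delta(z)=8$. This is case (A).

We may therefore assume that $\delta(z)=0$ for every ordering of the line. Then
$f(b,a')=f(d,a')$. By Lemma~\ref{three}, applied to $(a,b,d;a')$, the types of
$(b,a')$ and $(d,a')$ are $(5A,5A)$, $(3C,4B)$ or $(6A,6A)$, up to order. The
first is case (C). The second contradicts Lemma~\ref{key} at $b$, since
$f(a,a')=13\ne4$. In the third, $(z,a',c;b)$ has signature $(4,6,6)$, so
$|c\,(a')^b|\ne4$ by Lemma~\ref{four}(iii). But $(a')^b=a^{cd}$, so $c\,(a')^b$ is
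conjugate to $c^{dc}a=(dc)^3\,b$. This has order $4$, by our assumption for the
ordering $(d,a,b)$. So the third possibility does not occur.
\end{proof}

\subsection*{Case (A): $G\cong2^4{:}(S_3\times S_3)$}

The involutions $a,a',b,z$ generate $G$. Consecutive products have orders $3,4,3$,
and the other pairs commute. So $G$ is a quotient of the Weyl group $W(F_4)$. The
Coxeter element $aba'z$ has sixth power $-1$ in $W(F_4)$, and it maps to $dc$,
which has order $6$. Hence $G$ is a quotient of
\[
W(F_4)/\gen{-1}\cong(S_4\wr2)\cap A_8=2^4{:}(S_3\times S_3).
\]
(This isomorphism is the usual quaternionic description of $W(F_4)$
\cite[Chapter 4]{CS}.) The unique minimal normal subgroup of this group is $2^4$,
and $S_3\times S_3$ has no element of order $4$. So $G$ is the whole group.

\subsection*{Case (B): $G\cong2\times S_6$}

Lemma~\ref{four}(ii), applied to $(z,c,a';b)$, gives
$\gen{z,c,b}=\gen\zeta\times\mathrm{Sym}(\Z/5)$ with $\zeta\ne1$ and
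\[
z=(14),\qquad a'=\zeta(23),\qquad b=\zeta(01)(24).
\]
The involution $a$ commutes with $z=(14)$ and $z^b=(02)$. It also commutes with
$(ba')^3=(01)$, by Lemma~\ref{three} applied to $(a,d,b;a')$. So it centralises
$\mathrm{Sym}\{0,1,2,4\}$. As it commutes with $b$, it commutes with $\zeta$. Thus
$\zeta$ is central in $G$. Since $(aa')^3=1$, the elements
\[
(41),\quad(10),\quad(02),\quad(23),\quad\zeta a
\]
satisfy the Coxeter relations of $S_6$. The group they generate contains $S_5$, so
it is $S_6$, and $G=\gen\zeta\times S_6$.

\subsection*{Case (C): $G\cong2^4{:}A_5$ or $2^5{:}S_5$}

By Lemma~\ref{three}, $K=\gen{a,b,a'}\cong A_5$, and $G=\gen{K,z}$. As $|aa'|=3$,
we may identify $K$ with $\mathrm{Alt}(\Z/5)$ so that $a=(14)(02)$ and
$a'=(14)(23)$. Then $\{b,d\}=\{(01)(24),(04)(12)\}$. Swapping the labels $1$ and
$4$ fixes $a$ and $a'$ and interchanges these two elements. So we may take
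$b=(01)(24)$, and then $a'b$ is $x\mapsto x+1$.

The involution $z$ centralises $\gen{a,a'}$, the stabiliser of $\{1,4\}$ in $K$.
So for each edge $ij$ of the complete graph $K_5$ on $\Z/5$ we can define
$z_{ij}=z^g$, where $g\in K$ maps $\{1,4\}$ to $\{i,j\}$.

Apply Lemma~\ref{four} to $(z,a',c;b)$, which has signature $(4,5,n)$. Here
$\rho=a'b$, and the elements $e_i=z_{i-1,i+1}$ correspond to the edges of a
pentagon. The configuration $(z,a',c;d)$ gives the same relations with the labels
$1$ and $4$ swapped. We can also conjugate by $K$. \emph{So the relations between
the $e_i$ and $\rho$ remain true after every permutation of the five labels.}

\paragraph{The case $n=5$.}
Any two edges lie in a common pentagon. So by Lemma~\ref{four}(i) the $z_{ij}$
commute, and their product around each pentagon is $1$. The pentagons span the
binary cycle space of $K_5$: the sum of the cycles $01234$ and $02134$ is a
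quadrilateral, and the sum of $01234$ and $0123$ is a triangle. Therefore the
normal subgroup $\gen{z_{ij}}$ is a nonzero quotient of the edge space modulo the
cycle space. That is the even-weight submodule of $\F_2^5$, which is irreducible.
Hence $G=2^4{:}A_5\le2\wr S_5$.

\paragraph{The case $n=6$.}
The relations $[e_0,e_1]=1$ and $e_0e_3e_1e_4=\rho^2$ give, for every ordering
$i,j,k,l,m$ of the labels,
\begin{equation}\label{sym}
[z_{ij},z_{kl}]=1,\qquad z_{ij}z_{jk}z_{kl}z_{lm}=(ij)(jk)(kl)(lm),
\end{equation}
where the last product is a $5$-cycle in $K$. Let $F$ be the free product of ten
groups $\gen{z_{ij}}$ of order $2$. Let $\Gamma$ and $\hat\Gamma$ be the quotients
of $F{:}A_5$ and $F{:}S_5$ by the relations \eqref{sym}. Then $G$ is a quotient of
$\Gamma$. Since the set of relators is $S_5$-invariant, $\Gamma$ is a subgroup of
index $2$ in $\hat\Gamma$.

In $\hat\Gamma$, replace the generators $z_{ij}$ by the involutions
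$u_{ij}=z_{ij}\,(ij)$, which $S_5$ permutes in the same way. The relations
\eqref{sym} become
\[
[u_{ij},u_{kl}]=1,\qquad u_{ij}u_{ik}u_{il}u_{im}=1 .
\]
Interchanging $j$ and $k$ shows that $u_{ij}$ and $u_{ik}$ commute as well. So
$\hat\Gamma=U{:}S_5$, where $U\cong2^6$ is the edge space of $K_5$ modulo the span
of the five vertex stars. The subgroup $U_0=\Gamma\cap U\cong2^5$ consists of the
edge sets of even size, and $\Gamma/U_0\cong S_5$.

Let $\xi\in U_0$ be the set of all ten edges. It is nonzero, because a sum of
stars has $0$, $4$ or $6$ edges. Since $A_5$ is transitive on edges and perfect,
$U_0=[U,A_5]=[U_0,A_5]$. That is, $U_0$ has no nonzero quotient with trivial
$A_5$-action. So an element of order $5$ acts nontrivially, and hence irreducibly,
on $U_0/\gen\xi\cong2^4$. It follows that the only submodules of $U_0$ are $0$,
$\gen\xi$ and $U_0$.

Write $G=\Gamma/M$. As $G$ is not soluble, $M\le U_0$. By Lemma~\ref{four}(ii), the
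subgroup $\gen{z,c,b}$ of $G$ is $\gen\zeta\times N\cong2\times S_5$, and $N$ maps
isomorphically onto $\Gamma/U_0$. So $\zeta$ is a nonzero element of $U_0/M$ fixed
by $\rho$. This forces $M=0$, and $G=U_0{:}N=2^5{:}S_5$.

Finally, a pentagon meets each star in two edges, so counting the edges that lie
in it defines a linear form $U\to\F_2$. Complementary pentagons define the same
form on $U_0$. The six complementary pairs thus give an $S_5$-equivariant map from
$U_0$ to the permutation module $\F_2^6$. It is nonzero on $\xi$, and therefore
injective. So $G\le2\wr S_6\le S_{12}$. This completes the proof of
Theorem~\ref{main}.\qed

\section{Two remarks}\label{remarks}

\paragraph{The form of (M8).}
One may instead impose (M8) on $V$ alone. The requirement is then that the third
basis vector of each $2A$ subalgebra is an axis, and that three axes form such a
\emph{$2A$-triple} if and only if their images under $\tau$ have product $1$. We
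check that the labelling of Section~\ref{setting} then exists.

Let $G$ be generated by the maps $\tau(x)$ for the three generating axes $x$. Let
$X$ be the smallest $G$-invariant set of axes that contains the generators and is
closed under completing $2A$-triples. No $\tau(x)$ is trivial, since $x,x,x$ is not
a $2A$-triple. It suffices to show that $\tau$ is injective on $X$, for then we
can take $T=\tau(X)$ and $\psi=\tau^{-1}$.

By the axiom, an axis lying in a $2A$-triple shares its involution with no other
axis. Every other axis in $X$ is a $G$-image of the third generator $\gamma$. So
suppose that $\gamma$ lies in no $2A$-triple. Then it has type $2B$ or $4A$ with
each axis $\alpha$ of the given triple. Type $2B$ would make $\tau(\alpha)$ fix
all the generators of $V$, so the type is $4A$. Hence $\tau(\gamma)$ fixes the
three axes $\gamma^{\tau(\alpha)}$, and together with $\gamma$ they make up
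$\gamma^G$. Also $\tau(\gamma)$ moves each $\alpha$, so it commutes with no
$\tau(\alpha)$. The four axes of $\gamma^G$ therefore have distinct involutions.

\paragraph{Norton's list.}
The Griess algebra is a Majorana representation of $\mathbb M$ satisfying (M8). So
the proof also shows that every subgroup $\gen{a,b,c}\le\mathbb M$ with
$a,b,c,ab\in2A$ is listed, which is the completeness statement obtained in
\cite{Wh}. The converse, that each listed group has an embedding of this
particular kind, is Norton's \cite{No}. It is not part of Theorem~\ref{main}, and we
have neither used nor reproved it.

\end{document}
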